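\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BQP}{\mathsf{BQP}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
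\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ac}{ac}

\title{Tensor isomorphism over the integers in every fixed format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isomorphism classes of integer tensors encode ideal classes, nilpotent groups, and the topology of Calabi--Yau threefolds. Grunewald and Segal (\emph{Ann. Math.}, 1980) proved that isomorphism of such tensors is decidable. Grochow, Qiao, Stange and Sun (\emph{STOC}, 2025) used Bhargava's composition law to place the $2\times2\times2$ case in quantum polynomial time. We extend their bound to all fixed formats, and draw consequences for groups.
\begin{enumerate}
\item For every fixed $n_1,\dots,n_k$, isomorphism of tensors in $\Z^{n_1}\otimes\dots\otimes\Z^{n_k}$ is in $\NP\cap\BQP$. Degenerate tensors and non-free modules are allowed.
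\item More generally, the Grunewald--Segal orbit problem is in $\NP\cap\BQP$ for every fixed algebraic group and representation.
\item Isomorphism of class-$2$ nilpotent groups of bounded Hirsch length can be tested in quantum time polynomial in the input size and the order of the torsion subgroup. For a bounded number of generators, the dependence on that order disappears.
\end{enumerate}
The quantum bounds use the recent exclusion of Landau--Siegel zeros, and need no form of the Riemann hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

A tensor of \emph{format} $n_1\times\dots\times n_k$ over $\Z$ is an element of $\Z^{n_1}\otimes\dots\otimes\Z^{n_k}$. Two such tensors are \emph{isomorphic} if an element of $\prod_i\GL(n_i,\Z)$ carries one to the other. We study the cost of testing this when the format is fixed and the entries are written in binary. Over a fixed finite field the question would be trivial. Over $\Z$ it contains basic problems of algorithmic number theory.

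\subsection{Motivations}

\paragraph{Number theory: beyond composition laws.} Bhargava \cite{Bha} matched $2\times2\times2$ integer tensors with triples of ideal classes in quadratic rings. From this, Grochow, Qiao, Stange and Sun \cite{GQSS} derived that $2\times2\times2$ isomorphism is equivalent to principality testing in real quadratic orders, and so lies in $\BQP$ by Hallgren's algorithm \cite{Hal}. Huffstutler \cite{Huf} has since taken this approach further, using cubic rings and lattice methods. For most formats, however, no parametrization of the orbits is known.

\paragraph{Computability: arithmetic groups.} Grunewald and Segal \cite{GS} showed that the orbit problem for a rational action of an arithmetic group is decidable. This covers every format, but comes with no complexity bound.

\paragraph{Geometry: Wall's invariants.} Classifying Calabi--Yau threefolds by Wall's theorem \cite{Wall} requires comparing pairs, consisting of a symmetric trilinear form and a linear form, under $\GL(h^{1,1},\Z)$; see \cite{GQSS}. Fixing the Hodge numbers fixes the format.

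\paragraph{Group theory: beyond Cayley tables.} The other main algorithm of \cite{GQSS} tests isomorphism of class-$2$ nilpotent groups of odd order $N$ in time $N^{O((\log N)^{8/9})}$. Sun \cite{Sun} obtained time $N^{o(\log N)}$ for all finite groups of class $2$, and Qiao and Zhang \cite{QZ} have now obtained time $N^{O(1)}$ for all finite groups. Infinite groups and succinctly presented groups are not covered by these bounds. Isomorphism of finitely generated nilpotent groups is decidable \cite{GS}, and its complexity is raised as an open problem in \cite[Problem 1]{MMO}.

\subsection{Larger formats: three difficulties}

\paragraph{Isomorphisms can be long.} Even for two equivalent binary quadratic forms, every equivalence may have exponentially many digits \cite{Lag}. So the isomorphism itself is not an $\NP$ witness.

\paragraph{Stabilizers vary.} The connected stabilizer of a $2\times2\times2$ tensor of nonzero discriminant is a torus, which is why ideal classes appear. In larger formats stabilizers also have unipotent and semisimple parts. Quadratic forms show that semisimple groups behave in two ways. Definite forms are compared by searching for short vectors, and indefinite forms in at least three variables by their spinor genus. One tensor may require both methods, and ideal classes as well.

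\paragraph{Primes can be large.} The primes at which two tensors must be compared may be exponential in the input size, so their residue classes cannot be enumerated.

\subsection{Our main results}

\paragraph{Tensors of fixed format.}

\begin{theorem}\label{thm:tensor}
For every fixed $k$ and $n_1,\dots,n_k$, isomorphism of tensors in $\Z^{n_1}\otimes\dots\otimes\Z^{n_k}$ is in $\NP\cap\BQP$. The same holds in $A_1\otimes\dots\otimes A_k$ under $\prod_i\Aut(A_i)$, where each $A_i$ is an abelian group given in the input by a presentation on $n_i$ generators.
\end{theorem}

To our knowledge, no polynomial bound covering all formats was previously known, either quantum or nondeterministic. A classical polynomial-time algorithm would be surprising: by Proposition~\ref{prop:pip}, format $n\times n\times n$ is at least as hard as principality testing in all orders of degree $n$.

\paragraph{The orbit problem.} Theorem~\ref{thm:tensor} is a case of a general result. An \emph{affine lattice} in $\Q^d$ is a set $u+M$, where $M$ is a finitely generated subgroup of any rank, possibly zero. It is given by $u$ and generators of $M$.

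\begin{theorem}\label{thm:orbit}
Fix an algebraic group $G\leq\GL_n$ and a representation $\rho\colon G\to\GL_d$, both defined over $\Q$. The following problem is in $\NP\cap\BQP$: given affine lattices $\cA,\cB\subseteq\Q^d$, decide whether $\rho(g)\cA=\cB$ for some $g\in G(\Z):=G(\Q)\cap\GL(n,\Z)$.
\end{theorem}

Direct sums of representations handle tuples of affine lattices. So, in fixed dimension, the theorem covers all five actions on $3$-way arrays in \cite{GQSS}, equivalence of tuples of forms of fixed degree and number, isomorphism of $\Z$-algebras, and the comparison of Wall's invariants.

\paragraph{Class-$2$ nilpotent groups.} We present groups as quotients of free class-$2$ groups. Relators are products of powers of generators and their commutators, with binary exponents.

\begin{theorem}\label{thm:group}
Fix $h\geq0$.
\begin{enumerate}
\item Isomorphism of class-$2$ nilpotent groups presented on $h$ generators is in $\NP\cap\BQP$.
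\item Consider class-$2$ nilpotent groups presented on generators $x_1,\dots,x_h,t_1,\dots,t_l$, where $l$ is arbitrary and the $t_i$ generate the torsion subgroup. If the torsion subgroups have order at most $N$, then isomorphism can be decided in quantum time polynomial in $N$ and the input size.
\end{enumerate}
\end{theorem}

Every finitely generated class-$2$ group of Hirsch length at most $h$ has a presentation as in (2). The case $h=0$ is the finite problem; we use the algorithm of \cite{QZ} for it as a subroutine and do not improve its running time. For finite groups on boundedly many generators, (1) gives time polynomial in the size of the presentation rather than in the order.

\subsection{Comments on previous works and techniques}

\paragraph{From orbits to tori.} The matrices carrying $\cA$ to $\cB$ form an open subset of the integral points of a coset $X$ of an algebraic group. We first remove the compact semisimple factors of that group, by listing the isometries of a positive definite lattice built from its Lie algebra. For what remains, the Brauer--Manin obstruction is the only obstruction to an integral point, by work of Colliot-Th\'el\`ene and Xu, Harari, Demarche, and Borovoi and Demarche \cite{CTX,Har,Dem,BD}. We prove a version of this principle suited to computation (Theorem~\ref{thm:criterion}), using the descent method of \cite{CTS} and the central extensions of \cite{CT}. It is expressed through finitely many explicit rational functions on $X$, and does not require finding a rational point of $X$.

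\paragraph{From tori to linear equations.} In fixed dimension, the local conditions are defined by finitely many first-order formulas. Quantifier elimination \cite{Mac,Pas,Kie} lets us compute generators for them in time polynomial in $\log p$. The $S$-unit algorithm of Biasse and Song \cite{BS} then turns the problem into a linear system over $\Z$. Related earlier results treat particular stabilizers: Li and Margulis \cite{LM} bound the size of equivalences of quadratic forms in at least three variables, and Bley, Hofmann and Johnston \cite{BHJ} reduce isomorphism of lattices over many orders to standard number-theoretic problems.

\paragraph{Dependencies and limits.} We use two results that are currently preprints. The exclusion of Landau--Siegel zeros (Theorem~\ref{thm:siegel}) is used only in Lemma~\ref{lem:class}, and is not needed for membership in $\NP$. The theorem of Qiao and Zhang is used only for Theorem~\ref{thm:group}(2). Our algorithms decide isomorphism without outputting one, and the degree of the polynomial depends on the format. We prove nothing for growing formats, and we do not claim a classical reduction to principality testing in general.

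\section{Preliminaries}

\subsection{Conventions and subroutines}

\emph{Bounded} means bounded by a constant depending only on the fixed data. We write $|a|\geq1$ for the bit size of $a$. All number fields have bounded degree. For such a field $K$ with ring of integers $\cO$, put $K_p=K\otimes\Q_p$ and $\cO_p=\cO\otimes\Z_p$. A \emph{power product} is an unevaluated expression $\prod\alpha_i^{k_i}$, with $\alpha_i\in K^*$ and $k_i$ in binary. We use the following algorithms, amplified to have exponentially small error.

\begin{enumerate}
\item[(A1)] Integers can be factored in quantum polynomial time \cite{Shor}. With factoring available, $\cO$ and its prime ideals above a given $p$ can be computed in randomized polynomial time \cite{Len}.
\item[(A2)] The group $K_p^*/(1+p^e\cO_p)$, for $e\geq1$ in unary, is the product of $(\cO/p^e)^*$ and one copy of $\Z$ for each prime above $p$. The lattice of relations among given elements of this group, or of a power of it, can be computed in quantum polynomial time \cite{Shor,Kit}.
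\item[(A3)] Given a finite set $S$ of primes, generators of the group of $S$-units of $K$ can be computed as power products in quantum polynomial time \cite[Theorem 1]{BS}.
\item[(A4)] The lattice of multiplicative relations among given elements of $K^*$ can be computed in deterministic polynomial time \cite{Ge}.
\end{enumerate}

\subsection{Varieties of bounded complexity}\label{sec:bounded}

We view $\GL_n$ as closed in affine $(n^2+1)$-space. A variety or map has \emph{bounded complexity} if it is given by polynomials of bounded degree in boundedly many variables.

\begin{lemma}\label{lem:acf}
Fix a formula $\theta(a,z)$ in the language of rings. Given $a$ over a number field of bounded degree, one can decide in polynomial time whether $\theta(a,z)$ has a solution $z$ over $\Qb$, and if so find one over a number field of bounded degree.
\end{lemma}
\begin{proof}
Find the coordinates of $z$ one at a time, eliminating quantifiers from the fixed formulas involved. In one variable, the truth value is then constant off the roots of an explicit nonzero polynomial of bounded degree. Factor this polynomial, and test its roots and one non-root.
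\end{proof}

For ideals of bounded complexity, the radical, the minimal primes and the elimination ideals have bounded complexity. Moreover, membership and primality are first-order conditions on the coefficients \cite{DS}. So Lemma~\ref{lem:acf} computes irreducible components, closures of images, tangent spaces and absolute factorizations in polynomial time. If a variety is defined over $\Q$, the reduced echelon basis of the low-degree part of its ideal gives rational equations for it.

We also use the compactness theorem in the following form. Suppose every member of a definable family, over every algebraically closed field of characteristic $0$, admits certain auxiliary polynomials. Suppose the property required of them is first-order once their number and degrees are fixed. Then one bound on their number and degrees works for the whole family, and Lemma~\ref{lem:acf} finds them.

\subsection{Fixed formulas over the $p$-adic numbers}

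Formulas over $\Q_p$ are in the language of rings with a predicate for $\Z_p$. The following consequences of quantifier elimination are proved in Appendix~\ref{app:padic}. Running times are polynomial in $|a|$ and $\log p$.

\begin{lemma}\label{lem:padic}
Fix a formula $\psi$. There is a constant $c$ such that the following hold for all primes $p$ and all rational parameter tuples $a$.
\begin{enumerate}
\item Whether $\psi(a)$ holds in $\Q_p$ can be decided in deterministic polynomial time.
\item If $\psi(a,p^e)$ holds in $\Q_p$ for all large $e$, then it holds for all $e\geq c|a|$.
\item From $a$ alone one can compute in polynomial time an integer $\Delta\neq0$ such that, if $\psi(a)$ holds in $\Q_p$ for almost all $p$, then it holds for all $p\nmid\Delta$.
\item Let $Z\subseteq\F_p^k$ be the reduction of $\{z\in\Z_p^k:\psi(a,z)\}$. If $Z\neq\emptyset$, a Las Vegas polynomial-time algorithm outputs an element of $Z$, each with probability at least $1/(c|Z|)$.
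\end{enumerate}
\end{lemma}

\subsection{Generators of class groups}

Small generators of class groups are usually obtained from the generalized Riemann hypothesis. In bounded degree, the following theorem is enough.

\begin{theorem}[\cite{OAI}; see also \cite{Ban,Kerr}]\label{thm:siegel}
There is an absolute $c>0$ such that $(1-\beta)\log q\geq c$ for every real zero $\beta\in(0,1)$ of the $L$-function of a primitive nonprincipal real Dirichlet character of conductor $q$.
\end{theorem}

\begin{lemma}\label{lem:class}
Given a number field $L$ of bounded degree, one can compute in quantum polynomial time a set of primes such that, with high probability, the prime ideals above them generate the class group of $L$.
\end{lemma}
\begin{proof}
Let $k\geq2$ be the degree of $L$, $D$ its absolute discriminant, and $\kappa$ the residue of $\zeta_L$ at $1$. Implied constants depend on $k$. Stark \cite[Lemmas 4 and 8]{Sta} shows that $\kappa\gg\min(1/\log D,1-\beta)$, where $\beta$ is the largest real zero of $\zeta_L$, and that a real zero within $1/(4k!\log D)$ of $1$ is a zero of the zeta function of a quadratic subfield. Theorem~\ref{thm:siegel} therefore gives $\kappa\gg1/\log D$.

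Fix a nonzero smooth function $0\leq w\leq1$ supported in $[1/2,1]$. Let $\chi$ be a character of the class group. Apply Mellin inversion and move the contour to $\mathrm{Re}\,s=1/2$. The convexity bound $L(\frac12+it,\chi)\ll(D(2+|t|)^k)^{1/2}$ \cite[Chapter 5]{IK} gives
\[
\sum_{\mathfrak a}\chi(\mathfrak a)\,w(\mathrm N\mathfrak a/B)=\mathbf 1_{\chi=1}\,\kappa B\int w+O(\sqrt{DB}).
\]
Take $B=CD^2$ for a large constant $C$. Given a proper subgroup of the class group, choose $\chi\neq1$ trivial on it. Then $\sum(1-\mathrm{Re}\,\chi(\mathfrak a))\,w(\mathrm N\mathfrak a/B)\gg\kappa B$. Hence $\gg\kappa B$ ideals of norm at most $B$ lie outside the subgroup.

At most $d_k(m)$ ideals have norm $m$, where $d_k$ is the $k$-fold divisor function, and $\sum_{m\leq B}d_k(m)^2\leq B(1+\log B)^{k^2-1}$. By Cauchy--Schwarz, the ideals just counted have $\gg B/(\log B)^{k^2+1}$ distinct norms. So a uniformly random $m\leq B$ is divisible by a prime ideal outside the subgroup with inverse polynomial probability. Chains of subgroups have length $O(\log D)$. It therefore suffices to factor polynomially many random $m\leq B$.
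\end{proof}

\section{From orbits to tori}

Fix an instance $\cA,\cB$ of Theorem~\ref{thm:orbit}. After computing Hermite normal forms, it consists of boundedly many rational numbers. For $\cA=u+M$ and a ring $R$ of characteristic $0$, put $\cA_R=u+RM$.

\subsection{Cosets and local conditions}

A \emph{coset} is a nonempty closed $\Q$-subvariety $X\subseteq\GL_n$ that is closed under $[x,y,z]:=xy^{-1}z$. Then $H=X^{-1}X$ and $\tilde H=XX^{-1}$ are $\Q$-groups, and $X=xH=\tilde Hx$ for every $x\in X(\Qb)$. We do not assume that $X$ has a rational point.

The variety $X_0=\{g\in G:\rho(g)\cA_{\Qb}=\cB_{\Qb}\}$ is empty or a coset, and has bounded complexity. If it is empty we reject. For a coset $X\subseteq X_0$, put $X(\Z_p)=X(\Q_p)\cap\GL(n,\Z_p)$ and
\[
\cU_\infty=X(\R),\qquad \cU_p=\{g\in X(\Z_p):\rho(g)\cA_{\Z_p}=\cB_{\Z_p}\}.
\]
The set $\cU_p$ is closed under $[\cdot,\cdot,\cdot]$. It is compact and open in $X(\Q_p)$, because $\cA_{\Z_p}$ is compact and open in $\cA_{\Q_p}$. For almost all $p$ we have $\cA_{\Z_p}=\cA_{\Q_p}\cap\Z_p^d$, the same for $\cB$, and $\rho(G(\Z_p))\subseteq\GL(d,\Z_p)$. Hence $\cU_p=X(\Z_p)$ for almost all $p$.

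A \emph{solution} in $X$ is a point of $X(\Q)$ lying in every $\cU_p$. Since $\cA=\Q^d\cap\bigcap_p\cA_{\Z_p}$, the solutions in $X_0$ are exactly the $g\in G(\Z)$ with $\rho(g)\cA=\cB$.

\subsection{Removing the compact factors}

\begin{definition}
A coset $X$ is \emph{admissible} if it is geometrically irreducible, and no $\Q$-simple factor of the semisimple quotient of $X^{-1}X$ is compact over $\R$.
\end{definition}

\begin{lemma}\label{lem:compact}
One can compute in polynomial time boundedly many admissible cosets $X\subseteq X_0$, of bounded complexity, whose union contains every solution.
\end{lemma}
\begin{proof}
Compute the Lie algebra $\mathfrak h\subseteq\mathrm M(n,\Q)$ of $X_0^{-1}X_0$, and its radical. Find the simple ideals of the semisimple quotient over $\Qb$ by Lemma~\ref{lem:acf}. The sums of their Galois orbits are the $\Q$-simple ideals. Let $\mathfrak j\subseteq\mathfrak h$ be the preimage of the sum of those $\Q$-simple ideals whose Killing form is not negative definite.

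The quotient $\mathfrak c=\mathfrak h/\mathfrak j$ is semisimple, and its negated Killing form is positive definite. Let $\mathfrak c_\Z\subseteq\mathfrak c$ be the image of $\mathfrak h\cap\mathrm M(n,\Z)$, a lattice of full rank. Define $\tilde{\mathfrak h},\tilde{\mathfrak j},\tilde{\mathfrak c}_\Z$ in the same way from $X_0X_0^{-1}$.

If $g$ is a solution, then $\Ad(g)\colon\mathfrak h\to\tilde{\mathfrak h}$ is an isomorphism over $\Q$ that preserves integrality. It therefore maps $\mathfrak j$ to $\tilde{\mathfrak j}$ and induces an isometry $\tau\colon\mathfrak c_\Z\to\tilde{\mathfrak c}_\Z$. Positive definite lattices of bounded rank have boundedly many isometries, and these can be listed in polynomial time \cite{HR}. For each isometry $\tau$, let $X_\tau$ consist of those $x\in X_0$ for which $\Ad(x)$ maps $\mathfrak j$ to $\tilde{\mathfrak j}$ over $\Qb$ and induces $\tau$.

If $X_\tau$ is nonempty, it is a coset of the subgroup that preserves $\mathfrak j$ and acts trivially on $\mathfrak c$. Since $\mathfrak c$ has trivial centre, this subgroup has Lie algebra $\mathfrak j$. The geometric components of $X_\tau$ are disjoint, so a rational point lies in a component defined over $\Q$. Such components are admissible. Output all of them, for all $\tau$.
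\end{proof}

\subsection{The torus attached to a coset}

From now on $X$ is one of these cosets, and $H=X^{-1}X$. A bar denotes extension of scalars to $\Qb$.

\begin{lemma}\label{lem:chart}
One can compute in polynomial time a Galois number field $K$ of bounded degree, and the following data of bounded complexity.
\begin{enumerate}
\item A nonempty principal open $\Q$-subvariety $W\subseteq X$ such that $\Qb[W]$ is a unique factorization domain.
\item Functions $f_1,\dots,f_r\in K[W]^*$ forming a basis of $\Qb[W]^*/\Qb^*$.
\item Elements $c_{\sigma j}\in K^*$ and bounded integers $m_{\sigma jk}$ with $\sigma(f_j)=c_{\sigma j}\prod_kf_k^{m_{\sigma jk}}$ for all $\sigma\in\Gal(K/\Q)$.
\item The components $D_1,\dots,D_s$ of $\bar X\setminus\bar W$, which are divisors defined over $K$, and the bounded integers $\nu_{ij}=\ord_{D_i}f_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
A connected linear algebraic group over an algebraically closed field is a rational variety. So a nonempty principal open subset $\{b\neq0\}$ of $\bar X$ is isomorphic to a principal open subset of affine space. By the compactness principle of Section~\ref{sec:bounded}, we can find $b$, the isomorphism and its inverse, all of bounded complexity.

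Let $W$ be the locus where no Galois conjugate of $b$ vanishes. Under the isomorphism it becomes a set $\{q\neq0\}$ in affine space, with $q$ of bounded degree. This gives (1), and the distinct irreducible factors of $q$ give (2). Factoring each $\sigma(f_j)$ in the same coordinates gives (3).

The $D_i$ have codimension one because $W$ is principal. As $X$ is smooth, the equality $\ord_{D_i}f_j=\nu$ is witnessed by an identity $uf_j=wz^\nu$ on $X$. Here $u$ and $w$ are polynomials not vanishing identically on $D_i$. The polynomial $z$ vanishes on $D_i$, but its differential on $X$ is nonzero at some point of $D_i$. Compactness bounds $\nu$ and these polynomials, and Lemma~\ref{lem:acf} finds them. Take $K$ to be the Galois closure of the field generated by all the coefficients.
\end{proof}

Write $\sigma(D_i)=D_{\sigma(i)}$. For a $\Q$-algebra $R$, let $\Gal(K/\Q)$ act on $K_R=K\otimes R$ through $K$, and define
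\begin{align}
Y(R)&=\Big\{y\in(K_R^*)^r:\ \sigma(y_j)=c_{\sigma j}\prod_ky_k^{m_{\sigma jk}}\text{ for all }\sigma,j\Big\},\label{eq:Y}\\
P(R)&=\big\{\pi\in(K_R^*)^s:\ \sigma(\pi_i)=\pi_{\sigma(i)}\text{ for all }\sigma,i\big\}.\notag
\end{align}
Define $T$ in the same way as $Y$, with every $c_{\sigma j}$ replaced by $1$. By Galois descent, $T$ and $P$ are tori and $Y$ is a $T$-torsor. Over $K$, the coordinates identify $Y$ and $T$ with $\Gm^r$, and $P$ with $\Gm^s$. Moreover $P(R)=\prod_i(L_i\otimes R)^*$, where $L_i\subseteq K$ is the field of definition of $D_i$, and we take one $i$ from each Galois orbit. There are $\Q$-morphisms
\[
\phi\colon W\to Y,\quad\phi(x)_j=f_j(x),\qquad\qquad\iota\colon P\to T,\quad\iota(\pi)_j=\prod_i\pi_i^{\nu_{ij}}.
\]

For example, take $X=\mathrm{PGL}_2$, and let $W$ be the locus where the top left entry $x_{11}$ is nonzero. Then $\phi=\det/x_{11}^2$ and $\iota(\pi)=\pi^{-2}$, so $\phi$ modulo the image of $\iota$ is the spinor norm. In this example, the variety $X'$ of the next proposition is $\GL_2$. The algorithm never computes $X'$.

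\begin{proposition}\label{prop:cover}
There are a $P$-torsor $X'\to X$ trivialized over $W$, a connected linear group $H'$, and a morphism $\Phi\colon X'\to Y$, all defined over $\Q$, with the following properties.
\begin{enumerate}
\item $H'$ is a central extension of $H$ by $P$, and $X'$ is a right $H'$-torsor, compatibly with $X'\to X$.
\item $\Phi(x,\pi)=\phi(x)\iota(\pi)$ on $W\times P$, and $\Phi(xh)=\Phi(x)\lambda(h)$ for a surjective homomorphism $\lambda\colon H'\to T$.
\item $H''=\ker\lambda$ is an extension of a simply connected semisimple group by a unipotent group. The semisimple group is isogenous to the semisimple quotient of $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{The variety $X'$.} Let
\[
\bar X'=\mathrm{Spec}\bigoplus_{b\in\Z^s}H^0\Big(\bar X,\cO_{\bar X}\big(-{\textstyle\sum_i}b_iD_i\big)\Big)\,\pi_1^{b_1}\cdots\pi_s^{b_s}.
\]
This ring is a Galois-stable subring of $\Qb[W\times P]$, so $\bar X'$ descends to $\Q$. Over an open set where each $D_i$ has an equation $z_i$, it is the trivial $P$-torsor with fibre coordinates $z_i\pi_i$.

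The complement of $\bar W\times\bar P$ in $\bar X'$ is the union of the preimages $D_i'$ of the $D_i$, and $\mathrm{div}(\pi_i)=-D_i'$. Since $\bar X'$ is smooth and $\Pic(\bar W\times\bar P)=0$, it follows that $\Pic(\bar X')=0$.

A unit on $\bar W\times\bar P$ has the form $f\prod\pi_i^{b_i}$ with $f\in\Qb[W]^*$. Its order along $D_i'$ is $\ord_{D_i}f-b_i$. So the functions $\Phi_j=f_j\prod_i\pi_i^{\nu_{ij}}$ form a basis of $\Qb[X']^*/\Qb^*$. They define $\Phi$.

\textbf{The group $H'$.} Choose $x_0\in X'(\Qb)$, and use its image to identify $\bar X$ with $\bar H$. By \cite[Th\'eor\`eme 5.6]{CT}, a torsor under a torus over a connected linear group, with a chosen point above the identity, has a compatible group structure making it a central extension. So $\bar X'$ carries an operation $[x,y,z]=xy^{-1}z$ that lifts the one on $\bar X$ and satisfies
\[
[\alpha x,\beta y,\gamma z]=\alpha\beta^{-1}\gamma\,[x,y,z]\quad(\alpha,\beta,\gamma\in\bar P),\qquad[x,x,z]=z,\qquad[x,z,z]=x.
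\]

Only one lift has these properties. Indeed, the ratio of two of them is a morphism $u\colon\bar X^3\to\bar P$ with $u(x,x,z)=u(x,z,z)=1$. By Rosenlicht's lemma \cite[Lemme 6.5]{San}, $u=u_1(x)u_2(y)u_3(z)$. The two identities make $u_3$ and $u_1$ constant, then $u_2$ constant, and then $u=1$.

By uniqueness the operation is Galois invariant. So the group $H'$ of right translations $x\mapsto[x,y,z]$ is defined over $\Q$, and (1) holds.

\textbf{The kernel.} Identify $\bar X'$ with $\bar H'$ through $x_0$. Every unit on a connected linear group is a constant times a character, again by Rosenlicht's lemma. So the $\Phi_j/\Phi_j(x_0)$ form a basis of the character group of $\bar H'$. This gives (2), and shows that $\lambda$ is the maximal torus quotient of $H'$.

Thus $H''$ is an extension of the derived group of the reductive quotient of $H'$ by the unipotent radical. This derived group is simply connected because $\Pic(\bar H')=0$ \cite[Lemme 6.9]{San}. It is isogenous to the semisimple quotient of $H$ because $P$ is a central torus.
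\end{proof}

\subsection{A local--global criterion}

For a place $v$ of $\Q$, define
\[
\Omega_v=\text{the closure of }\phi(\cU_v\cap W)\cdot\iota(P(\Q_v))\text{ in }Y(\Q_v).
\]
Let $Y(\Z_p)$ be the set of points of $Y(\Q_p)$ whose coordinates lie in $\cO_p^*$.

\begin{theorem}\label{thm:criterion}
Let $X$ be admissible.
\begin{enumerate}
\item Each $\Omega_v$ is empty or a coset of an open subgroup $\Lambda_v\leq T(\Q_v)$ containing $\iota(P(\Q_v))$. For finite $v$, the quotient $\Lambda_v/\iota(P(\Q_v))$ is compact.
\item For almost all $p$, we have $\Omega_p=Y(\Z_p)\cdot\iota(P(\Q_p))$.
\item $X$ contains a solution if and only if some $y\in Y(\Q)$ lies in $\Omega_v$ for every $v$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cU_v'\subseteq X'(\Q_v)$ be the preimage of $\cU_v$. By Hilbert's Theorem 90, $X'\to X$ is surjective on points over every field of characteristic $0$.

(1) The set $\cU_v'$ is open and closed under $[\cdot,\cdot,\cdot]$. The morphism $\Phi$ is smooth and respects this operation. So $\Phi(\cU_v')$ is empty or a coset of an open subgroup, and in particular is closed. The points above $W$ are dense in $\cU_v'$, since $X'$ is smooth and irreducible. Hence
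\[
\Omega_v=\Phi(\cU_v').
\]
The set $\cU_v'$ is stable under $P(\Q_v)$. For finite $v$, finitely many local sections cover the compact set $\cU_v$. So $\cU_v'$ is the product of $P(\Q_v)$ and a compact set.

(2) Spread all the objects out over $\Z[1/k]$ for a suitable $k$. The maps $X'\to X$ and $X'\to Y$ become torsors under smooth groups with connected fibres. By Lang's theorem and Hensel's lemma, both are surjective on $\Z_p$-points for almost all $p$. For almost all $p$ we therefore have $\cU_p'=X'(\Z_p)P(\Q_p)$, and applying $\Phi$ gives the claim.

(3) Given a solution, lift it to $X'(\Q)$ and apply $\Phi$.

Conversely, let $y$ lie in every $\Omega_v$. The fibre $Z=\Phi^{-1}(y)$ is an $H''$-torsor that meets every $\cU_v'$. We use two classical theorems on simply connected groups over $\Q$; a unipotent radical affects neither. First, a torsor with a real point has a rational point \cite[Theorem 6.6]{PR}. Hence $Z\cong H''$. Second, if no $\Q$-simple factor is compact over $\R$, then the rational points are dense in the finite adelic points \cite[Theorem 7.12]{PR}. This applies because $X$ is admissible.

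The sets $Z(\Q_p)\cap\cU_p'$ are open and nonempty, and they contain $Z(\Z_p)$ for almost all $p$. So some point of $Z(\Q)$ lies in all of them. Its image in $X$ is a solution.
\end{proof}

\section{The complexity of the orbit problem in fixed dimension}

Compute a basis of $\cO$, and use it to identify $\cO_p$ with $\Z_p^{[K:\Q]}$. The sets $\Omega_v$, $\Lambda_v$ and $Y(\Z_p)$ are then first-order definable, with rational parameters of polynomial size. The discrete data in Lemma~\ref{lem:chart} are bounded, so all the formulas come from a fixed finite list. Lemma~\ref{lem:padic} therefore applies to them.

\subsection{Computing the local conditions}

Put $V_0=(\cO_p^*)^r$, and $V_j=(1+p^j\cO_p)^r$ for $j\geq1$.

\begin{lemma}\label{lem:local}
Given $p$ and the prime ideals above it, one can decide in polynomial time whether $\Omega_p$ is empty. If it is not, one can compute in randomized polynomial time a polynomially bounded $e\geq1$, and elements $\omega,\lambda_1,\dots,\lambda_l\in(K^*)^r$, such that
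\[
\Omega_p=Y(\Q_p)\cap\omega\langle\lambda_1,\dots,\lambda_l\rangle V_e.
\]
\end{lemma}
\begin{proof}
Emptiness is decided by Lemma~\ref{lem:padic}(1). Suppose $\Omega_p\neq\emptyset$.

\textbf{The precision.} For all large $e$, we have $T(\Q_p)\cap V_e\subseteq\Lambda_p$, and $\Omega_p$ contains a point $y$ with $p^ey$ and $p^ey^{-1}$ integral. Lemma~\ref{lem:padic}(2) gives a polynomially bounded $e$ with both properties. The first implies $\Omega_p=Y(\Q_p)\cap\Omega_pV_e$. So it suffices to find an element $\omega\in\Omega_pV_e$ and generators of $\Lambda_pV_e/V_e$.

\textbf{Approximating a point.} Given a nonempty definable set $E\subseteq V_0$, we can find an element of $\cO^r\cap EV_e$ one digit at a time. Suppose $E$ meets $b+p^j\cO_p^r$. The digits $z$ for which $E$ meets $b+p^jz+p^{j+1}\cO_p^r$ are defined by a fixed formula, with $b$, $p^j$ and $p$ as extra parameters. Lemma~\ref{lem:padic}(4) finds one.

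Let $\val(y)$ be the vector of valuations of the coordinates of $y$ at the primes above $p$. It has bounded length, and $\ker\val=V_0$. Given an integer vector $w$ with polynomially bounded entries, choose $\beta_w\in(K^*)^r$ with $\val(\beta_w)=w$. For any definable $E$, we can test whether $E$ meets $\beta_wV_0$, and if so approximate a point of the intersection modulo $V_e$. Doing this for $E=\Omega_p$ and all $w$ with entries at most $e[K:\Q]$ in absolute value yields $\omega$.

\textbf{Generators modulo $V_0$.} The lattice $\val(\iota(P(\Q_p)))$ is generated by the images of uniformizers of the completions of the $L_i$. These are boundedly many vectors with bounded entries. By Theorem~\ref{thm:criterion}(1), this lattice has finite index in $\val(\Lambda_p)$. Reducing modulo these generators shows that $\val(\Lambda_p)$ is also generated by vectors with bounded entries. For each such vector $w$, approximate a point of $\Lambda_p\cap\beta_wV_0$ if there is one.

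\textbf{Generators inside $V_0$.} For $0\leq j<e$, let $Q_j$ be the image of $\Lambda_p\cap V_j$ in $V_j/V_{j+1}$. Use the coordinate $y\bmod p$ for $j=0$, and $(y-1)/p^j\bmod p$ for $j\geq1$. Then $Q_j$ is a subset of $\F_p^{r[K:\Q]}$ of the kind in Lemma~\ref{lem:padic}(4). A sample avoids any given proper subgroup of $Q_j$ with probability at least $1/(2c)$. Since $\log|Q_j|=O(\log p)$, polynomially many samples generate $Q_j$ with high probability. For each sample, approximate modulo $V_e$ a point of $\Lambda_p\cap V_j$ above it.

The elements found in the last two steps generate every layer of $\Lambda_pV_e/V_e$, and hence the whole group.
\end{proof}

\subsection{Reduction to $S$-units}

\begin{lemma}\label{lem:sunit}
Let $S$ be a finite set of primes containing all those at which the equality in Theorem~\ref{thm:criterion}(2) fails. Consider the condition
\begin{center}
$(*)$\quad some $y\in Y(\Q)$ with $S$-unit coordinates lies in $\Omega_v$ for all $v\in S\cup\{\infty\}$.
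\end{center}
If $(*)$ holds, then $X$ contains a solution. The converse holds if the primes above $S$ generate the class group of every $L_i$.
\end{lemma}
\begin{proof}
A point as in $(*)$ lies in $Y(\Z_p)\subseteq\Omega_p$ for $p\notin S$, so Theorem~\ref{thm:criterion}(3) applies.

Conversely, take $y\in Y(\Q)$ lying in every $\Omega_v$. For $p\notin S$, write $y\in Y(\Z_p)\iota(\pi_p)$ with $\pi_p\in P(\Q_p)$. We may take $\pi_p=1$ for almost all $p$. By the assumption on class groups, there is $\pi\in P(\Q)=\prod L_i^*$ such that $\pi_p/\pi$ is a unit for every $p\notin S$. Then $y\,\iota(\pi)^{-1}$ has $S$-unit coordinates, and it still lies in every $\Omega_v$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
\textbf{Membership in $\BQP$.} For each coset $X$ from Lemma~\ref{lem:compact}, compute the data of Lemma~\ref{lem:chart}. Apply Lemma~\ref{lem:padic}(3) to the equality in Theorem~\ref{thm:criterion}(2), obtaining $\Delta$. Let $S$ consist of the prime divisors of $\Delta$, together with the primes given by Lemma~\ref{lem:class} for the fields $L_i$. By Lemma~\ref{lem:sunit}, it remains to decide $(*)$.

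Compute generators $\varepsilon_1,\dots,\varepsilon_t$ of the $S$-units of $K$ by (A3). For $z\in\Z^{r\times t}$, put $y(z)_j=\prod_k\varepsilon_k^{z_{jk}}$. We translate $(*)$ into three kinds of conditions on $z$.

\begin{enumerate}
\item \emph{The equations \eqref{eq:Y}.} Apply (A4) to the $c_{\sigma j}$ and to all conjugates of the bases in the power products $\varepsilon_k$. The condition $y(z)\in Y(\Q)$ becomes a linear system over $\Z$. If it has no solution, discard $X$. Otherwise its solution set is $z_0+\mathcal L$ for a computable lattice $\mathcal L$, and $y(\mathcal L)\subseteq T(\Q)$.

\item \emph{The primes $p\in S$.} Run Lemma~\ref{lem:local}, and discard $X$ if $\Omega_p$ is empty. By (A2), the condition $y(z)\in\omega\langle\lambda_1,\dots,\lambda_l\rangle V_e$ is a linear system over $\Z$ in $z$ and auxiliary unknowns.

\item \emph{The real place.} The set $\Omega_\infty$ is a union of connected components of $Y(\R)$, and is semialgebraic of bounded complexity. So we can find, in polynomial time, boundedly many algebraic points $y_*\in\Omega_\infty$ that together meet all of its components \cite{BPR}.

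Fix an embedding $K\subseteq\mathbb C$. Let $\chi_1,\dots,\chi_u$ be a basis of the characters of $T$ defined over $\R$; these are monomials with bounded exponents. Every real torus is a product of copies of $\R^*$, $\mathbb C^*$ and the circle. Hence $y(z)$ is in the component of $y_*$ exactly when all $\chi_i(y(z)/y_*)$ are positive.

On $z_0+\mathcal L$, this is a linear system modulo $2$. Its coefficients are the signs of $\chi_i(y(z_0)/y_*)$, and of $\chi_i(y(b))$ for $b$ in a basis of $\mathcal L$. Each is the sign of a real number given as a power product. We find it by computing the complex arguments of the bases to polynomially many bits.
\end{enumerate}

Accept if, for some $X$ and some $y_*$, these conditions have a common integer solution. This is decided by Hermite normal form. Every step takes polynomial time, and there are polynomially many steps, each with exponentially small error.

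\textbf{Membership in $\NP$.} Lemmas~\ref{lem:compact} and~\ref{lem:chart} are deterministic. A certificate names $X$ and supplies the following:
\begin{itemize}
\item the factorizations needed to compute $\cO$, and a set $S$ containing the prime divisors of $\Delta$, with the prime ideals above $S$;
\item a point $y$ written as power products, with the prime ideal factorizations of their bases;
\item for each $p\in S$, the data $e,\omega,\lambda_i$, and exponents $k_i$ with $y\in\omega\prod\lambda_i^{k_i}V_e$.
\end{itemize}
The verifier checks \eqref{eq:Y} by (A4), and checks from the factorizations that the coordinates of $y$ are $S$-units. For $p\in S$, it uses Lemma~\ref{lem:padic}(1) to check that $T(\Q_p)\cap V_e\subseteq\Lambda_p$, $\omega\in\Omega_pV_e$ and $\lambda_i\in\Lambda_pV_e$. It checks the congruence for $y$ by repeated squaring in the group of (A2), and checks the real place as above. These checks establish $(*)$, so they are sound by Lemma~\ref{lem:sunit}.

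On a yes-instance, a successful run of the algorithm yields a certificate of polynomial size. Lemma~\ref{lem:class} is not needed for this: each class group is generated by logarithmically many prime ideals of norm below the Minkowski bound.
\end{proof}

\section{Tensors and class-2 nilpotent groups}

We need the following standard consequence of Tietze's argument.

\begin{lemma}\label{lem:lift}
Let $F$ be the free abelian group, or the free class-$2$ group, on $x_1,\dots,x_h,y_1,\dots,y_h$. Let $\pi_i\colon F\to\Gamma_i$, for $i=1,2$, be surjections that kill every $y_j$. For every isomorphism $\alpha\colon\Gamma_1\to\Gamma_2$ there is $g\in\Aut(F)$ with $\pi_2g=\alpha\pi_1$.
\end{lemma}
\begin{proof}
Record a homomorphism by its values on the generators. Then $\pi_2=(\mathbf c,\mathbf 1)$ and $\alpha\pi_1=(\mathbf b,\mathbf 1)$, where each of the tuples $\mathbf b,\mathbf c$ generates $\Gamma_2$. The substitutions $y_j\mapsto y_jw_j(x_1,\dots,x_h)$ and the swap $x_j\leftrightarrow y_j$ are automorphisms of $F$. Composing with them gives $(\mathbf c,\mathbf 1)\to(\mathbf c,\mathbf b)\to(\mathbf b,\mathbf c)\to(\mathbf b,\mathbf 1)$.
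\end{proof}

\subsection{Tensors of fixed format}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
The free case is Theorem~\ref{thm:orbit} with $G=\prod\GL_{n_i}$ and $M=0$. In general, write $A_i=\Z^{2n_i}/R_i$, where $R_i$ contains the last $n_i$ basis vectors. By Lemma~\ref{lem:lift}, the automorphisms of $A_i$ are exactly the maps induced by the elements of $\GL(2n_i,\Z)$ that preserve $R_i$. An element of $\bigotimes A_i$ is an affine lattice in $\bigotimes\Z^{2n_i}$. Apply Theorem~\ref{thm:orbit} to the tuple consisting of this affine lattice and $R_1,\dots,R_k$.
\end{proof}

For comparison, we record an elementary lower bound.

\begin{proposition}\label{prop:pip}
Principality testing in orders of degree $n$ reduces in polynomial time to isomorphism of $n\times n\times n$ integer tensors.
\end{proposition}
\begin{proof}
For a nonzero ideal $I$ of an order $R$, compare the structure tensors of the multiplications $R\times R\to R$ and $R\times I\to I$. An isomorphism consists of additive bijections $\alpha\colon R\to R$ and $\beta,\gamma\colon R\to I$ with $\gamma(xy)=\alpha(x)\beta(y)$. Setting $y=1$ gives $I=R\beta(1)$. Conversely, if $I=Rb$, take $\alpha=\mathrm{id}$ and $\beta(x)=\gamma(x)=bx$.
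\end{proof}

\subsection{Groups with boundedly many generators}\label{sec:magnus}

Let $F$ be the free class-$2$ group on $x_1,\dots,x_a$, and let $A=\Z[F]/I^3$, where $I$ is the augmentation ideal. With $\xi_i=x_i-1$, this is the free associative ring on the $\xi_i$ truncated above degree $2$. It has rank $1+a+a^2$.

For a normal subgroup $R\leq F$, let $J(R)$ be the ideal of $A$ generated by the elements $w-1$, for $w\in R$. The defining relators already generate it, so a basis can be computed in polynomial time. The third dimension subgroup of any group is the third term of its lower central series \cite{Passi}. Applied to $F/R$, this gives
\begin{equation}\label{eq:dim}
wR=w'R\iff w-w'\in J(R)\qquad(w,w'\in F).
\end{equation}
So $J(R)$ determines $R$, and the word problem is solvable in polynomial time even when $a$ is unbounded.

\begin{proof}[Proof of Theorem~\ref{thm:group}(1)]
Take $a=2h$. Let $\mathfrak f\subseteq A\otimes\Q$ be the Lie algebra spanned by the $\log x_i$ and the $\xi_i\xi_j-\xi_j\xi_i$. Let $G$ be the algebraic group of automorphisms of the algebra $A\otimes\Q$ that preserve $\mathfrak f$.

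We claim that $F=A\cap\exp\mathfrak f$. Given an element of the right side, multiply it by an element of $F$ to remove its linear part. The result is $1$ plus an integer combination of the $\xi_i\xi_j-\xi_j\xi_i$, and so lies in $[F,F]$. This proves the claim. Hence $G(\Z)$ acts on $F$ by automorphisms. Conversely, every automorphism of $F$ extends to $A$ and preserves the span $\mathfrak f$ of $\log F$. Thus $G(\Z)=\Aut(F)$.

Write the two groups as $F/R_1$ and $F/R_2$, with the last $h$ generators trivial. By Lemma~\ref{lem:lift} and \eqref{eq:dim}, they are isomorphic exactly when some $g\in G(\Z)$ maps $J(R_1)$ to $J(R_2)$. Apply Theorem~\ref{thm:orbit}.
\end{proof}

\subsection{Groups of bounded Hirsch length}

The remaining ingredient is the following theorem. We combine it with the usual embedding of a polycyclic group into the product of a torsion-free group and a finite one.

\begin{theorem}[{Qiao and Zhang \cite[Theorem 9.1]{QZ}, as stated in \cite{ZWZ}}]\label{thm:QZ}
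Given the multiplication tables of two groups of order $N$, one can decide isomorphism, and compute an isomorphism and generators of the automorphism group, in time $N^{O(1)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:group}(2)]
Let $\Gamma_1,\Gamma_2$ be the groups. List their torsion subgroups $\Theta_1,\Theta_2$ using \eqref{eq:dim}. Reject if the orders differ, and otherwise let $N$ be the common order. Put $m=2N$ and $m'=2Nm$. We omit the index $i$ in statements about either group.

\textbf{Power subgroups.} Let $\Gamma^k$ be the subgroup generated by all $k$th powers. The identity $(xy)^{2k}=x^{2k}y^{2k}[y,x]^{k(2k-1)}$ shows that
\[
\Gamma^{2k}=\{x^{2k}z^k:x\in\Gamma,\ z\in[\Gamma,\Gamma]\}.
\]
So every element of $\Gamma^{2k}$ is a $k$th power, namely $(x^2z)^k$. Also, $\Gamma^{2k}$ is generated by the $2k$th powers of the generators and the $k$th powers of their commutators.

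It follows that $\Gamma^m\cap\Theta=1$: a torsion element $y^N$ has $y\in\Theta$, and so is trivial. Therefore $\Gamma$ is the fibre product of $\Gamma/\Theta$ and $\Gamma/\Gamma^m$ over $\bar\Gamma=\Gamma/\Theta\Gamma^m$.

Next, suppose $x^N\in\Gamma^{m'}$. Then $x^N=y^{Nm}$ for some $y$. Roots are unique in the torsion-free nilpotent group $\Gamma/\Theta$, so $x\in\Theta\Gamma^m$. Thus $\Theta\Gamma^m/\Gamma^{m'}$ is the subgroup of $\Gamma/\Gamma^{m'}$ generated by the $m$th powers and the elements of order dividing $N$.

Every isomorphism $\Gamma_1/\Gamma_1^{m'}\to\Gamma_2/\Gamma_2^{m'}$ therefore induces compatible isomorphisms $\Gamma_1/\Gamma_1^m\to\Gamma_2/\Gamma_2^m$ and $\bar\Gamma_1\to\bar\Gamma_2$. Let $\mathcal I$ be the set of isomorphisms $\bar\Gamma_1\to\bar\Gamma_2$ that arise in this way. By the fibre product description, $\Gamma_1\cong\Gamma_2$ if and only if some isomorphism $\Gamma_1/\Theta_1\to\Gamma_2/\Theta_2$ induces a member of $\mathcal I$.

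\textbf{Listing $\mathcal I$.} The group $\Gamma/\Gamma^{m'}$ has order at most $N(m')^{h^2}=N^{O(1)}$, and we have a presentation of it. So we can build its multiplication table and apply Theorem~\ref{thm:QZ}. Since $\bar\Gamma_1$ has $h$ generators, $|\mathcal I|\leq|\bar\Gamma_2|^h=N^{O(1)}$. We list $\mathcal I$ by closing one induced isomorphism under the induced generators of the automorphism group.

\textbf{Testing a member of $\mathcal I$.} Deleting the generators $t_j$ gives a presentation of $\Gamma_i/\Theta_i$ on $h$ generators. Write this group as $F/R_i$, with $F$ of rank $2h$ as in Section~\ref{sec:magnus}. Then $\bar\Gamma_i=F/R_iF^m$. For $\beta\in\mathcal I$, choose $w_j\in F$ representing $\beta(x_j)$. By Lemma~\ref{lem:lift} and \eqref{eq:dim}, $\beta$ is induced by an isomorphism $F/R_1\to F/R_2$ exactly when some $g\in G(\Z)$ satisfies
\[
gJ(R_1)=J(R_2),\qquad g\big(x_j+J(R_1F^m)\big)=w_j+J(R_2F^m)\quad(1\leq j\leq h).
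\]
This is an instance of Theorem~\ref{thm:orbit} for a fixed representation. Test every $\beta\in\mathcal I$.
\end{proof}

\appendix

\section{Appendix: proof of Lemma~\ref{lem:padic}}\label{app:padic}

Let $v$ be the $p$-adic valuation. Put $\ac(x)=p^{-v(x)}x\bmod p$, with $\ac(0)=0$. We use three elimination theorems, applied to fixed formulas before any input is read.

By Pas's theorem \cite{Pas} and compactness, there are a constant $p_0$ and integer polynomials $q_j$ in the free variables with the following property. For all $p>p_0$, the formula $\psi$ is equivalent in $\Q_p$ to one Boolean combination of
\begin{itemize}
\item equations $q_j=0$;
\item linear inequalities and congruences in the $v(q_j)$, for nonzero $q_j$;
\item ring formulas over $\F_p$ in the $\ac(q_j)$.
\end{itemize}
By Kiefe's theorem \cite{Kie}, we may take each ring formula to say that $r_i(\ac(q),t)$ has a root $t\in\F_p$, for a fixed integer polynomial $r_i$. For each $p\leq p_0$, Macintyre's theorem \cite{Mac} makes $\psi$ equivalent to a Boolean combination of conditions ``$q=0$'' and ``$q$ is an $m$th power''. The latter depends only on $v(q)\bmod m$ and boundedly many leading digits of $q$.

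\begin{proof}[Proof of (1)]
Evaluate these conditions. A polynomial has a root in $\F_p$ exactly when it has a common factor with $t^p-t$, which is tested by repeated squaring.
\end{proof}

\begin{proof}[Proof of (2)]
Expand each $q_j(a,p^e)$ in powers of $p^e$. The nonzero coefficients have valuations $O(|a|)$. Once $e$ exceeds a constant times $|a|$, the lowest nonzero term determines the valuation and any bounded number of leading digits. Those digits are then independent of $e$, and the valuation is a linear function of $e$ with constant term $O(|a|)$. After increasing the constant, every linear inequality has a truth value independent of $e$, and the remaining conditions are periodic in $e$. So the truth of $\psi(a,p^e)$ is periodic for $e\geq c|a|$, which gives the claim.
\end{proof}

\begin{proof}[Proof of (3)]
Let $R\in\Q[t]$ be the monic squarefree part of the product of the nonzero polynomials $r_i(q(a),t)$. Let $\Delta$ be $p_0!$ times the numerators and denominators of the nonzero numbers among the following: the $q_j(a)$, the coefficients of the $r_i(q(a),t)$ and of $R$, and the discriminant of $R$.

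For $p\nmid\Delta$, each nonzero $q_j(a)$ is a unit, and $\ac(q_j(a))$ is its reduction. So the truth of $\psi(a)$ depends only on the Frobenius class of $p$ in the splitting field of $R$. By Chebotarev's theorem, failure at one such prime implies failure at infinitely many.
\end{proof}

\begin{proof}[Proof of (4)]
The argument rests on the size dichotomy for definable sets over finite fields \cite{CDM}, which we need in an effective form. Replace $\psi$ by the formula saying that some $z'\equiv z\pmod p$ satisfies $\psi$. Then (1) tests membership in $Z$. Bounded $p$ are handled by exhaustive search, so we may increase $p_0$ freely and assume $p>p_0$.

Let $k=1$. Write each nonzero polynomial $q_j(a,z)$ as $p^{v_j}\tilde q_j(z)$, where $\tilde q_j$ is $p$-integral and nonzero modulo $p$. Away from the roots of the $\tilde q_j$ modulo $p$, the valuations are constant and $\ac(q_j(a,z))=\tilde q_j(z)\bmod p$. There, membership in $Z$ depends only on which of some explicit polynomials $\tilde r_i(z,t)\in\F_p[z,t]$, of bounded degree, have a root in $t$.

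Let $\delta(z)\neq0$ be the product of the reductions of the $\tilde q_j$, the leading coefficients in $t$ of the nonzero $\tilde r_i$, and the discriminant of the primitive squarefree part of their product. It has bounded degree. When $\delta(z)\neq0$, membership depends only on the Frobenius class of $z$ in the splitting field of that product over $\F_p(z)$. This field has bounded degree and is tamely ramified at boundedly many places, so it has bounded genus. By Chebotarev's theorem for function fields \cite[Proposition 6.4.8]{FJ}, a class that occurs for one $z\in\F_p$ occurs for $\Omega(p)$ of them.

Hence, for a constant $C$ and $p>C^2$, either $|Z|\leq C$ and $Z$ consists of roots of $\delta$, or $|Z|\geq p/C$. Which case holds is a first-order question, decided by (1). We sample uniformly from $Z$ by root finding in the first case, and by rejection in the second.

For $k>1$, let $Z_1,Z_2\subseteq\F_p^{k-1}$ be the sets of points above which the fibre of $Z$ is nonempty of size at most $C$, and of size greater than $C$, respectively. Both are given by fixed formulas. Choose a nonempty $Z_i$ at random, sample from it by induction, and then sample uniformly from the fibre. Fibres above the same $Z_i$ differ in size by a factor of at most $C$. So a fibre $E$ above $Z_i$ satisfies $|Z_i||E|\leq C|Z|$. If $c'$ is the constant from the induction, each point of $E$ is output with probability at least $1/(2c'|Z_i||E|)\geq1/(2c'C|Z|)$.
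\end{proof}

\end{document}
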